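\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable CMC surfaces in convex domains]{On the topology of stable constant mean curvature surfaces with free boundary in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nunes proved that a stable constant mean curvature surface with free boundary in a convex domain of $\mathbb{R}^3$ is a disk or an annulus if the principal curvatures of the domain lie in an interval $[k,3k/2]$. We prove that under this hypothesis the surface is a disk, that Nunes's conclusion holds for the interval $[k,3k]$, and that the genus is zero for $[k,5.73k]$. With no pinching at all, we prove that a stable surface with connected boundary is a disk. Finally, we construct a stable embedded annulus in a strictly convex domain, so convexity alone does not force a stable surface to be a disk.
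\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a smooth compact domain which is \textit{convex}, in the sense that the second fundamental form $\Pi$ of $\partial\Omega$ is positive definite. The surfaces which are stationary for area among those cutting off a given volume from $\Omega$ have constant mean curvature (CMC) and are orthogonal to $\partial\Omega$. They are called \textit{CMC surfaces with free boundary}. Such a surface is \textit{stable} if no volume preserving variation decreases its area to second order. Below, a \textit{stable surface} is an immersed orientable compact stable CMC surface $\Sigma\subset\Omega$ with nonempty free boundary. We write $g$ for its genus and $r$ for the number of components of $\partial\Sigma$.

The basic question is which pairs $(g,r)$ occur. The results of Ros and Vergasta \cite{RV} and of Ros \cite{Ros1} together leave five possibilities:
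\begin{equation}\label{list}
(g,r)\in\{(0,1),\ (0,2),\ (0,3),\ (1,1),\ (1,2)\}.
\end{equation}
In a ball, the stable surfaces are flat disks and spherical caps. This was proved by Nunes \cite{Nu}, completing \cite{RV}, and again by Barbosa \cite{Ba}. Wang and Xia \cite{WX} extended it to all dimensions and contact angles. For recent work in Riemannian manifolds, see \cite{ACS,CS}. For convex domains other than balls, the best refinement of \eqref{list} that we know is the main theorem of \cite{Nu}.

\begin{theorem}[Nunes]\label{nunes}
If the principal curvatures of $\partial\Omega$ lie in $[k,3k/2]$ for some $k>0$, then every stable surface in $\Omega$ is a disk or an annulus.
\end{theorem}

We strengthen the conclusion of this theorem and weaken its hypothesis. For $x\in\partial\Omega$, let $\kappa_1(x)\leqslant\kappa_2(x)$ be the principal curvatures, and let $\varrho(x)$ be the radius of the largest ball contained in $\Omega$ and touching $\partial\Omega$ at $x$. Consider the scale invariant number
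$$
\alpha(\Omega)=\inf_{\partial\Omega}\ \varrho\,(2\kappa_1+\kappa_2).
$$

\begin{theorem}\label{main}
Let $\Sigma$ be a stable surface in a convex domain $\Omega\subset\mathbb{R}^3$.
\begin{itemize}
\item[(i)] If $\alpha(\Omega)\geqslant 2$, then $\Sigma$ is a disk.
\item[(ii)] If $\alpha(\Omega)\geqslant 1$, then $\Sigma$ is a disk or an annulus.
\item[(iii)] If $\alpha(\Omega)\geqslant 2(5-\sqrt7)/9\approx0.523$, then $\Sigma$ has genus zero.
\end{itemize}
\end{theorem}

If $\kappa_2\leqslant\Lambda k$ everywhere, then $\varrho\geqslant1/(\Lambda k)$ by Blaschke's rolling theorem \cite[Section 3.2]{Sc}. If also $\kappa_1\geqslant k$, then $\alpha(\Omega)\geqslant3/\Lambda$. This gives the following improvement of Theorem \ref{nunes}.

\begin{corollary}\label{cor}
Suppose that the principal curvatures of $\partial\Omega$ lie in $[k,\Lambda k]$, with $k>0$. Then a stable surface in $\Omega$ is a disk if $\Lambda\leqslant3/2$, is a disk or an annulus if $\Lambda\leqslant3$, and has genus zero if $\Lambda\leqslant3(5+\sqrt7)/4\approx5.73$.
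\end{corollary}

\begin{remark}
The hypothesis in (ii) puts no bound on the ratio of the principal curvatures. In the spheroid with semiaxes $(a,1,1)$, $a\geqslant1$, every sphere tangent to the boundary along a parallel is inscribed. Hence $\varrho=1/\kappa_2$ and $\alpha=1+2\min(\kappa_1/\kappa_2)=1+2/a^2$. So (ii) applies for \textit{every} $a$, and (i) applies for $a\leqslant\sqrt2$. Theorem \ref{nunes} requires $a^3\leqslant3/2$.
\end{remark}

Our second result needs no pinching. It removes the pair $(1,1)$ from \eqref{list}.

\begin{theorem}\label{connected}
In any convex domain $\Omega\subset\mathbb{R}^3$, a stable surface with connected boundary is a disk.
\end{theorem}

One might now expect every stable surface in a convex domain to be a disk. This is false.

\begin{theorem}\label{example}
There are a smooth compact domain of revolution $\Omega\subset\mathbb{R}^3$ with $\Pi>0$ and an embedded CMC annulus with free boundary in $\Omega$ whose second variation of area is positive definite on functions of mean zero.
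\end{theorem}

Thus some condition on $\Omega$ is necessary in Theorem \ref{main}(i), and the connectedness assumption is necessary in Theorem \ref{connected}. Stable cylinders between parallel planes are classical \cite{At,Vog}, but we know of no earlier example other than a disk in a strictly convex domain.

We now describe the proofs. Nunes observed that the index form of a stable surface is nonnegative on all functions vanishing on $\partial\Sigma$. We deduce from this that the volume constraint can be replaced by a constraint involving only boundary values (Proposition \ref{boundary}). We then use the position vector of $\Sigma$, composed with a conformal map $\mathbb{R}^3\to\mathbb{S}^3$, as a test function. This is the method of Hersch \cite{He} and Li and Yau \cite{LY}; see \cite{FS} for a version in the ball. The point is that the conformal map is now balanced against a measure supported on $\partial\Omega$. Its center of mass therefore stays away from every inscribed ball, and this controls the boundary term in its energy (Proposition \ref{ambient}). The resulting inequality replaces Volkmann's Willmore type inequality \cite{Vo}, which is used in \cite{Nu} and comes from a similar first variation identity. We combine it with the eigenvalue bounds of Yang and Yau \cite{YY} and Ros \cite{Ros2} on the double of $\Sigma$. Theorem \ref{connected} follows from the same eigenvalue bounds, Crofton's formula, and the height function argument of Chern and Lashof \cite{CL}. The annulus of Theorem \ref{example} is a piece of an unduloid between two almost flat hyperboloids.

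\begin{remark}
In view of Theorem \ref{example}, the best possible statement for all convex domains would be that a stable surface is a disk or an annulus. We do not prove this. The pair $(0,3)$ remains undecided when $\alpha(\Omega)<1$, and the pair $(1,2)$ when $\alpha(\Omega)<2(5-\sqrt7)/9$. We do not claim that the constants in Theorem \ref{main} are sharp.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{connected}}

Let $\Sigma\subset\Omega$ be a stable surface with unit normal $N$, second fundamental form $A$, mean curvature $H=\operatorname{div}_\Sigma N$ and Gauss curvature $K$. Along $\partial\Sigma$, let $T$ be the unit tangent and $\nu$ the outward conormal, which is also the outward normal of $\partial\Omega$. Then $\{T,N\}$ is an orthonormal basis of the tangent plane of $\partial\Omega$, and the geodesic curvature of $\partial\Sigma$ is $k_g=\Pi(T,T)>0$. Put $q=\Pi(N,N)>0$ and
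$$
Q(f,h)=\int_\Sigma\big(\langle\nabla f,\nabla h\rangle-|A|^2fh\big)\,da-\int_{\partial\Sigma}qfh\,dl,\qquad Q(f)=Q(f,f).
$$
Stability means that $Q(f)\geqslant0$ for all $f\in H^1(\Sigma)$ with $\int_\Sigma f\,da=0$. Every two-dimensional space of functions contains a nonzero function of mean zero. Hence
\begin{equation}\label{indexone}
Q(w)<0\ \text{ and }\ Q(w,f)=0\quad\Longrightarrow\quad Q(f)\geqslant0.
\end{equation}
In particular $\Sigma$ is connected, since $Q$ is negative on the characteristic function of each component. We write $\chi=2-2g-r$ and
$$
W=\int_\Sigma H^2\,da,\qquad B=\int_{\partial\Sigma}(2k_g+q)\,dl>0.
$$
From $|A|^2=H^2-2K$ and the Gauss--Bonnet theorem we get
\begin{equation}\label{GB}
\int_\Sigma|A|^2\,da+\int_{\partial\Sigma}q\,dl=W+B-4\pi\chi.
\end{equation}

The first proposition refines \cite[Proposition 2.1]{Nu}, which is its special case $f|_{\partial\Sigma}=0$.

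\begin{proposition}\label{boundary}
There is a smooth function $\sigma>0$ on $\partial\Sigma$ such that $Q(f)\geqslant0$ for every $f\in H^1(\Sigma)$ with $\int_{\partial\Sigma}\sigma f\,dl=0$.
\end{proposition}

\begin{proof}
We begin with Nunes's argument. Let $L=\Delta+|A|^2$. The components $u_1,u_2,u_3$ of $N$ satisfy $Lu_i=0$ and $\sum_iQ(u_i)=-\int_{\partial\Sigma}q\,dl<0$. Choose one of them, $u$, with $Q(u)<0$. If $v$ vanishes on $\partial\Sigma$, then $Q(u,v)=0$, so $Q(v)\geqslant0$ by \eqref{indexone}.

In fact the first Dirichlet eigenvalue of $-L$ is positive. Otherwise there is $v$, positive in the interior and zero on $\partial\Sigma$, with $Lv=0$. By Hopf's lemma, $Q(v,1)=\int_{\partial\Sigma}\partial_\nu v\,dl<0$. Choose $c$ so that $f=1-cu$ satisfies $Q(u,f)=0$. Then $Q(u,v+sf)=0$, while
$$
Q(v+sf)=2sQ(v,1)+s^2Q(f)<0
$$
for small $s>0$. This contradicts \eqref{indexone}.

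We can therefore solve $Lw=0$ with $w=1$ on $\partial\Sigma$. The negative part $w^-$ vanishes on $\partial\Sigma$ and satisfies $Q(w^-)=0$, so $w^-=0$. Thus $w$ is superharmonic, which gives $w\geqslant1$ on $\Sigma$ and $\partial_\nu w\leqslant0$ on $\partial\Sigma$. Put $\sigma=q-\partial_\nu w>0$. Integration by parts gives
$$
Q(w,f)=-\int_{\partial\Sigma}\sigma f\,dl\qquad\text{for all }f\in H^1(\Sigma).
$$
In particular $Q(w)<0$, and the proposition follows from \eqref{indexone}.
\end{proof}

The next inequality is the main step.

\begin{proposition}\label{ambient}
If $\chi\leqslant0$, then
\begin{equation}\label{key}
B-4\pi\chi<2\int_{\partial\Sigma}\frac{dl}{\varrho}.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be the position vector of $\Sigma$. For $p\in\mathbb{R}^3$ and $t>0$ set
$$
z=x-p,\qquad D=t^2+|z|^2,\qquad \Psi=\frac1D\big(2tz,\ |z|^2-t^2\big):\Sigma\to\mathbb{S}^3.
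$$
The map $\Psi$ is conformal, with $|\nabla\Psi|^2=8t^2/D^2$.

\smallskip
\textit{Step 1: balancing.} Consider
$$
F(p,t)=\int_{\partial\Sigma}\sigma\log(D/t)\,dl.
$$
The integral $\int_{\partial\Sigma}\sigma\log|x-p|\,dl$ is bounded below uniformly in $p$, and it tends to infinity with $|p|$. Since $D/t\geqslant\max\{t,\,2|z|,\,|z|^2/t\}$, we see that $F\to\infty$ when $t\to\infty$, $|p|\to\infty$ or $t\to0$. Fix a minimum point $(p,t)$ of $F$. The derivatives of $F$ vanish there, so
\begin{equation}\label{balance}
\int_{\partial\Sigma}\sigma\,\frac zD\,dl=0,\qquad\int_{\partial\Sigma}\sigma\,\frac{|z|^2-t^2}{D}\,dl=0.
\end{equation}
Proposition \ref{boundary} thus applies to the four components of $\Psi$. Adding the four inequalities and using $|\Psi|=1$ and \eqref{GB}, we obtain
\begin{equation}\label{test}
W+B-4\pi\chi\leqslant\int_\Sigma|\nabla\Psi|^2\,da.
\end{equation}

\smallskip
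\textit{Step 2: the position of $(p,t)$.} We use the fact that a conformal barycenter \cite{DE} lies in the hyperbolic convex hull of the support of its measure. Here is the computation. Suppose that $\Omega$ contains the ball with center $c$ and radius $R$. Then $|x-c|\geqslant R$ on $\partial\Sigma$. Expanding $|x-c|^2=|z|^2+2\langle z,p-c\rangle+|p-c|^2$ and using \eqref{balance}, we get
$$
R^2\int_{\partial\Sigma}\frac\sigma D\,dl\leqslant\int_{\partial\Sigma}\frac{\sigma\,|x-c|^2}{D}\,dl=\big(t^2+|p-c|^2\big)\int_{\partial\Sigma}\frac\sigma D\,dl.
$$
Hence $t^2+|p-c|^2\geqslant R^2$. For a point $x\in\partial\Sigma$, take $R=\varrho(x)$ and $c=x-\varrho\nu$. The inequality becomes $D-2\varrho\langle z,\nu\rangle\geqslant0$, that is,
\begin{equation}\label{kernel}
\frac{2\langle z,\nu\rangle}{D}\leqslant\frac1\varrho\qquad\text{on }\partial\Sigma.
\end{equation}

\smallskip
\textit{Step 3: the energy of $\Psi$.} Put $y=\langle z,N\rangle/D$. Then
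$$
\operatorname{div}_\Sigma\frac zD=\frac2D-\frac{2|z^\top|^2}{D^2}=\frac{2t^2}{D^2}+2y^2.
$$
The first variation formula gives
$$
\int_\Sigma\operatorname{div}_\Sigma\frac zD\,da=\int_\Sigma Hy\,da+\int_{\partial\Sigma}\frac{\langle z,\nu\rangle}{D}\,dl.
$$
Multiplying by $4$ and completing the square, we find
$$
\int_\Sigma|\nabla\Psi|^2\,da=\frac W2-8\int_\Sigma\Big(y-\frac H4\Big)^2da+4\int_{\partial\Sigma}\frac{\langle z,\nu\rangle}{D}\,dl.
$$
Together with \eqref{test} and \eqref{kernel}, this yields
$$
\frac W2+8\int_\Sigma\Big(y-\frac H4\Big)^2da+B-4\pi\chi\leqslant2\int_{\partial\Sigma}\frac{dl}{\varrho}.
$$
So \eqref{key} holds unless $H=0$ and $\langle z,N\rangle\equiv0$. In that case $z$ is tangent to $\Sigma$, and differentiating $\langle z,N\rangle=0$ gives $A(z,\cdot)=0$. As $z$ has finitely many zeros, $K\equiv0$. Then $2\pi\chi=\int_{\partial\Sigma}k_g\,dl>0$, contrary to the hypothesis.
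\end{proof}

We also need an upper bound for $W+B$. Let $\Lambda_1(G)$ be the supremum of $\lambda_1\cdot\mathrm{Area}$ over all smooth metrics on the closed orientable surface of genus $G$, where $\lambda_1$ is the first positive eigenvalue of the Laplacian. We use the following two results:
\begin{equation}\label{eigen}
\Lambda_1(G)\leqslant8\pi\Big[\frac{G+3}{2}\Big],\qquad\Lambda_1(3)\leqslant16(4-\sqrt7)\pi.
\end{equation}
The first, in which $[\,\cdot\,]$ is the integer part, is due to Yang and Yau \cite{YY}; see \cite{Ros2} for this form. The second is due to Ros \cite[Theorem 1]{Ros2}.

\begin{proposition}\label{double}
We have $\chi\geqslant-2$. Moreover,
$$
W+B\leqslant4\pi\quad\text{if }\chi=-1,\qquad W+B\leqslant8(3-\sqrt7)\pi\quad\text{if }\chi=-2.
$$
\end{proposition}

The bounds $\chi\geqslant-2$ and $4\pi$ are essentially contained in \cite{Nu,RV,Ros1}. Passing to the double gives all three at once.

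\begin{proof}
The conformal double $\widehat\Sigma$ of $\Sigma$ is a closed Riemann surface of genus $G=1-\chi$. Put the measure $|A|^2da+q\,dl$ on each of its two halves, and let $\mu$ be the sum of these two measures. By \eqref{GB}, its total mass is $|\mu|=2(W+B-4\pi\chi)$.

Let $f\in H^1(\widehat\Sigma)$ have restrictions $f_1,f_2$ to the two halves, and put $f_\pm=(f_1\pm f_2)/2$ on $\Sigma$. Then
$$
\int_{\widehat\Sigma}|\nabla f|^2-\int f^2\,d\mu=2Q(f_+)+2Q(f_-),\qquad\int f\,d\mu=-2Q(1,f_+).
$$
Since $f_-$ vanishes on $\partial\Sigma$, we have $Q(f_-)\geqslant0$ by Proposition \ref{boundary}. Since $Q(1)<0$, we have $Q(f_+)\geqslant0$ whenever $Q(1,f_+)=0$, by \eqref{indexone}. Thus
\begin{equation}\label{poincare}
\int f\,d\mu=0\quad\Longrightarrow\quad\int f^2\,d\mu\leqslant\int_{\widehat\Sigma}|\nabla f|^2.
\end{equation}

We claim that $|\mu|\leqslant\Lambda_1(G)$. Fix a smooth conformal metric on $\widehat\Sigma$. By the trace theorem, $\mu$ belongs to the dual of $W^{1,3/2}(\widehat\Sigma)$. Smoothing by the heat kernel gives smooth positive measures $\mu_j$ of mass $|\mu|$ which converge to $\mu$ in this dual norm. Each $\mu_j$ is the area measure of a smooth conformal metric. Let $f_j$ be a first eigenfunction of that metric, with eigenvalue $\lambda^{(j)}$ and Dirichlet energy $1$.

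Since $\int f_j\,d\mu_j=0$, the Poincar\'e inequality shows that $f_j$ is bounded in $H^1$. Hence $f_j$ and $f_j^2$ are bounded in $W^{1,3/2}$, and so $\int f_j\,d\mu\to0$. Applying \eqref{poincare} to $f_j$ minus its $\mu$-average, we get
$$
\frac1{\lambda^{(j)}}=\int f_j^2\,d\mu_j=\int f_j^2\,d\mu+o(1)\leqslant1+o(1).
$$
As $\lambda^{(j)}|\mu|\leqslant\Lambda_1(G)$, the claim follows. It can be written as
$$
0<W+B\leqslant\tfrac12\Lambda_1(G)-4\pi(G-1).
$$
By \eqref{eigen}, the right-hand side is at most $4\pi$ for $G=2$, at most $8(3-\sqrt7)\pi$ for $G=3$, and at most $0$ for $G\geqslant4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Suppose that $r=1$ and $g\geqslant1$. Then $\chi=1-2g$, so Proposition \ref{double} gives $g=1$ and
\begin{equation}\label{small}
W+B\leqslant4\pi.
\end{equation}

The conormal $\nu:\partial\Sigma\to\mathbb{S}^2$ is a regular closed curve. Since $\Pi>0$, we have $\Pi(T,N)^2<k_gq$, so its speed satisfies
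$$
|\nu'|=\sqrt{k_g^2+\Pi(T,N)^2}<k_g+q/2.
$$
Its length $\ell$ is therefore less than $B/2$.

For $a\in\mathbb{S}^2$, let $n(a)$ be the number of zeros of $\langle\nu,a\rangle$ on $\partial\Sigma$. Crofton's formula says that $\int_{\mathbb{S}^2}n=4\ell$. For almost every $a$ the zeros are simple, so $n(a)$ is even. The set $\{n>0\}$ thus has area at most $2\ell$. Since $\partial\Sigma$ is connected, the set $\{n=0\}$ is the disjoint union of
$$
U=\{a\in\mathbb{S}^2:\langle\nu,a\rangle>0\text{ on }\partial\Sigma\}
$$
and $-U$. Hence $|U|\geqslant2\pi-\ell$.

If $a\in U$, the function $\langle x,a\rangle$ has positive outward derivative along $\partial\Sigma$, so it attains its minimum at an interior point. At that point $N=\pm a$ and $K\geqslant0$. Therefore the set $S=N(\{K\geqslant0\})$ satisfies $S\cup(-S)\supset U\cup(-U)$, and so $|S|\geqslant|U|$. Using $H^2\geqslant4K$ and the area formula, we conclude that
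$$
W\geqslant4\int_{\{K\geqslant0\}}K\,da\geqslant4|U|\geqslant8\pi-4\ell>8\pi-2B.
$$
This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\alpha=\alpha(\Omega)$, and suppose that $\Sigma$ is not a disk, so that $\chi\leqslant0$. Along $\partial\Sigma$ we have $k_g+q=\kappa_1+\kappa_2$ and $k_g\geqslant\kappa_1$. Hence $2k_g+q\geqslant\alpha/\varrho$, and Proposition \ref{ambient} gives
\begin{equation}\label{final}
-4\pi\chi<\Big(\frac2\alpha-1\Big)B.
\end{equation}
The left-hand side is nonnegative, so $\alpha<2$. This proves (i).

By Proposition \ref{double}, the only negative values of $\chi$ are $-1$ and $-2$. If $\chi=-1$, then $B\leqslant4\pi$, and \eqref{final} gives $\alpha<1$. If $\chi=-2$, then $B\leqslant8(3-\sqrt7)\pi$, and \eqref{final} gives
$$
\frac2\alpha>1+\frac1{3-\sqrt7}=\frac{5+\sqrt7}{2},\qquad\text{that is,}\qquad\alpha<\frac{2(5-\sqrt7)}{9}.
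$$
So $\alpha\geqslant1$ forces $\chi=0$, which proves (ii). Under the hypothesis of (iii) we get $\chi\geqslant-1$. The only surface of positive genus with $\chi\geqslant-1$ has $(g,r)=(1,1)$, and it is excluded by Theorem \ref{connected}.
\end{proof}

\section{Proof of Theorem \ref{example}}

We first choose the surface and then fit the domain to it. Throughout, $\varepsilon>0$ is small and all error terms are uniform.

\subsection*{The surface} Let $(R,Z,\theta)$ be the solution of
$$
R'=\sin\theta,\qquad Z'=\cos\theta,\qquad\theta'=\frac{\cos\theta}{R}-1,
$$
with $R(0)=1-\varepsilon$ and $Z(0)=\theta(0)=0$, on the interval
$$
I=[s_0,s_1]=[-\pi/12,\,3\pi/4].
$$
By smooth dependence on $\varepsilon$,
\begin{equation}\label{expansion}
\begin{aligned}
R&=1-\varepsilon\cos s+O(\varepsilon^2),&\qquad Z&=s+O(\varepsilon^2),\\
\theta&=\varepsilon\sin s+O(\varepsilon^2),&\theta'&=\varepsilon\cos s+O(\varepsilon^2).
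\end{aligned}
\end{equation}
Let $\Sigma$ be the embedded annulus $(R\cos\phi,R\sin\phi,Z)$, with normal
$$
N=(\cos\theta\cos\phi,\ \cos\theta\sin\phi,\ -\sin\theta).
$$
Its principal curvatures are $-\theta'$ and $\cos\theta/R$, so $H=1$ and $|A|^2=1+O(\varepsilon)$.

Write $R_i,Z_i,\theta_i$ for the values at $s_i$, and put $m_i=|\tan\theta_i|=O(\varepsilon)$. Note that $\theta_0<0<\theta_1$. In radial and vertical components, the outward conormal is therefore a positive multiple of $(m_0,-1)$ at $s_0$ and of $(m_1,1)$ at $s_1$.

\subsection*{The domain} For $i=0,1$, define
$$
F_i(\rho)=c_i\Big(\sqrt{\varepsilon^2+\rho^2}-\sqrt{\varepsilon^2+R_i^2}\Big),
$$
where $c_i>0$ is determined by $F_i'(R_i)=m_i$. Then $c_i=O(\varepsilon)$ and $F_i''(R_i)=O(\varepsilon^3)$. With $\rho=\sqrt{x_1^2+x_2^2}$, set
$$
h_0=Z_0-x_3+F_0(\rho),\qquad h_1=x_3-Z_1+F_1(\rho).
$$
These are smooth convex functions on $\mathbb{R}^3$. The kernel of each Hessian is the vertical direction, and $\partial h_i/\partial x_3=\pm1$.

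Choose a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$, $\zeta''>0$ on $(-1,\infty)$ and $\zeta(0)=1$. Define
$$
\Omega=\{\Phi\leqslant1\},\qquad\Phi=\zeta(h_0)+\zeta(h_1).
$$
The function $\Phi$ is convex, and $\Omega$ is contained in the compact set $\{h_0\leqslant0,\ h_1\leqslant0\}$.

Along the profile curve of $\Sigma$, the function $h_0$ is strictly decreasing and vanishes at $s_0$, while $h_1$ is strictly increasing and vanishes at $s_1$. Also $h_0+h_1=-5\pi/6+O(\varepsilon)<-2$ on $\Sigma$, so at each point one of the two is less than $-1$. Hence $\Phi<1$ in the interior of $\Sigma$ and $\Phi=1$ on $\partial\Sigma$. In particular $1$ is not the minimum of the convex function $\Phi$, so it is a regular value.

At a point of $\partial\Omega$ we have $h_i>-1$ for some $i$, and then
$$
\nabla^2\Phi\geqslant\zeta'(h_i)\,\nabla^2h_i+\zeta''(h_i)\,dh_i\otimes dh_i>0.
$$
So $\Omega$ is a smooth compact domain of revolution with $\Pi>0$.

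Near the circle $s=s_i$, the surface $\partial\Omega$ coincides with $\{h_i=0\}$, and $\nabla h_i$ is a positive multiple of the conormal of $\Sigma$ on that circle. Thus $\Sigma$ has free boundary in $\Omega$. Since $N$ is tangent to the meridians of $\partial\Omega$, the value of $q$ on the circle is
\begin{equation}\label{qsmall}
q_i=\frac{F_i''(R_i)}{(1+m_i^2)^{3/2}}=O(\varepsilon^3).
\end{equation}

\subsection*{Stability} Expand a function on $\Sigma$ in a Fourier series in $\phi$. The form $Q$ splits into a sum of positive multiples of the forms
$$
Q_n(f)=\int_I\Big(f'^2+\Big(\frac{n^2}{R^2}-|A|^2\Big)f^2\Big)R\,ds-\sum_{i=0}^1q_iR_if(s_i)^2,\qquad n\geqslant0.
$$
The mean zero condition concerns only $n=0$, where it reads $\int_IfR\,ds=0$. Since $Q_n\geqslant Q_1$ for $n\geqslant1$, it suffices to treat $n=0$ and $n=1$.

The interval $I$ has length $5\pi/6$, so $\int_If'^2\geqslant(6/5)^2\int_If^2$ whenever $\int_If=0$. Hence $\int_I(f'^2-f^2)$ is coercive in $H^1(I)$ on this hyperplane. The form $Q_0$ and the constraint $\int_IfR\,ds=0$ are $O(\varepsilon)$ perturbations of this form and this hyperplane. So $Q_0$ is positive definite under the constraint when $\varepsilon$ is small.

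For $n=1$, put $u=\cos\theta>0$. The function $u\cos\phi$ is a component of $N$, so $L(u\cos\phi)=0$, that is,
$$
(Ru')'=\big(R^{-2}-|A|^2\big)Ru.
$$
Writing $f=uv$ and integrating by parts, we obtain
$$
Q_1(f)=\int_IRu^2v'^2\,ds+\Big[Ruu'v^2\Big]_{s_0}^{s_1}-\sum_{i=0}^1q_iR_iu(s_i)^2v(s_i)^2.
$$
By \eqref{expansion},
$$
Ruu'=-R\,\theta'\sin\theta\cos\theta=-\frac{\varepsilon^2}{2}\sin2s+O(\varepsilon^3).
$$
Now $\sin2s_1=-1$ and $\sin2s_0=-1/2$. Together with \eqref{qsmall}, this gives a constant $C$ such that
$$
Q_1(f)\geqslant\frac12\int_Iv'^2\,ds+\varepsilon^2\Big(\frac12-C\varepsilon\Big)v(s_1)^2-\varepsilon^2\Big(\frac14+C\varepsilon\Big)v(s_0)^2.
$$
Finally,
$$
v(s_0)^2\leqslant\frac32v(s_1)^2+3\big(v(s_1)-v(s_0)\big)^2\leqslant\frac32v(s_1)^2+3\pi\int_Iv'^2\,ds.
$$
For small $\varepsilon$ it follows that
$$
Q_1(f)\geqslant\frac14\int_Iv'^2\,ds+\frac{\varepsilon^2}{16}\,v(s_1)^2,
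$$
which is positive unless $f=0$. This proves Theorem \ref{example}.\qed

\end{document}
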